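\documentclass[11pt, a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\mms}{\textup{\textsc{mms}}\xspace}
\newcommand{\efo}{\textup{\textsc{ef1}}\xspace}
\newcommand{\efx}{\textup{\textsc{efx}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Relaxations of Envy-Freeness with\\ Asymptotically Optimal Ordinal Maximin Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
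The $1$-out-of-$d$ maximin share (\mms) of an agent is the value she can secure by splitting a set of indivisible goods into $d$ bundles and keeping the worst. We ask how small $d$ can be if $n$ additive agents are to receive these shares in an allocation that is also envy-free up to one good (\efo), or in a partial allocation that is envy-free up to any good (\efx). The known answers exceed $n$ by a constant factor, even when all agents rank the goods in the same way. We prove that $d=n+o(n)$ suffices for arbitrary additive valuations, which is asymptotically optimal. The guarantee is attained by an \efx allocation that leaves fewer than $n$ goods unallocated, and also by a complete allocation that is both \efo and $\frac12$-\efx. The proof compares an allocation with a maximin partition through the prices of a market that charges for pairs of resources as well as for single ones.
\end{abstract}

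\section{Introduction}
\label{sec:intro}

This paper is about the compatibility of the two main kinds of fairness guarantees for indivisible goods. Envy-based guarantees, such as \efo and \efx, compare the bundle of an agent with the bundles of the others. Share-based guarantees compare it with a benchmark that depends only on her own valuation. We assume throughout that valuations are additive.

The standard benchmark for $n$ agents is the maximin share, and it cannot always be met \cite{KPW18}. One may lower it by a multiplicative factor, or one may compute it with $d>n$ bundles instead of $n$. The second, \emph{ordinal}, relaxation is due to Budish \cite{Budish11}, who proposed it together with \efo. His approximate competitive equilibrium is \efo and gives every agent her $1$-out-of-$(n+1)$ share, but it may hand out more copies of a good than there are. When every good is unique, such an outcome need not be an allocation at all.

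How close can a feasible allocation come to this pair of guarantees? If envy is ignored, $d=n+o(n)$ was recently shown to be enough \cite{EG26}. That proof starts by reducing to instances in which all agents rank the goods identically, and the reduction does not preserve \efo. To our knowledge, all results that do retain \efo or \efx need $d\ge(1+c)n$ for an absolute constant $c>0$ \cite{AR26,HP26}. It has thus been open whether bounded envy costs a linear number of extra bundles. We show that it does not.
\medskip

\noindent{\bf Contribution.}
For every $\eps>0$, every sufficiently large $n$, and $d=\lceil(1+\eps)n\rceil$, we prove that every instance with $n$ agents and any number of goods has
\begin{itemize}[label={--},itemsep=0.5ex]
\item an \efx allocation that is $1$-out-of-$d$ \mms and leaves fewer than $n$ goods unallocated, and
\item a complete allocation that is \efo, $\frac12$-\efx, and $1$-out-of-$d$ \mms
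\end{itemize}
(Theorem \ref{thm:main} and Corollary \ref{cor:complete}). No $d<n$ is possible, so the optimal ratio $d/n$ tends to $1$ in both problems.

A related argument is the one by which Amanatidis, Birmpas and Markakis \cite{ABM18} derive multiplicative \mms guarantees from \efo and \efx. They delete troublesome goods, paying with parts of an agent's maximin partition, and then weigh the surviving parts against the allocated bundles. For ordinal shares this argument stops at $d=2n-1$ (Proposition \ref{prop:warmup}). We use such deletion in reducing to $O(n)$ composite goods, and then choose weights and bundles together. The weights are equilibrium prices, under which each demanded bundle costs at most $1$. A linear number of surviving parts must then cost less than $1$, and nobody envies such a part.

The equilibrium only provides lotteries, and two more ideas turn them into an allocation. First, the market also prices \emph{pairs}. This has a negligible effect on the shares, and it spreads the demand enough for almost all agents to receive disjoint equilibrium bundles. Second, the remaining agents can be inserted with exact \efx, using only as many additional bundles as there are agents to insert.
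\medskip

\noindent{\bf Related Work.}
The existence of \efo allocations goes back to Lipton et al.~\cite{LMMS04}, and \efx was defined by Caragiannis et al.~\cite{CKMPSW16}. Chaudhury et al.~\cite{CKMS21} obtain \efx with fewer than $n$ unallocated goods. Complete \efx allocations are $\frac47$-\mms \cite{ABM18}, and the tight factor is $\frac{10}{17}$ \cite{Qin26}. Akrami and Rathi \cite{AR25} combine $\frac23$-\mms with partial \efx or complete \efo; see \cite{AFMMR26} for a generalization.

Without envy constraints, the ordinal bound was lowered from $2n-2$ \cite{AS22} to $\lfloor 3n/2\rfloor$ \cite{HSS22}, to $4\lceil n/3\rceil$ \cite{AGST24}, and then to $n+O(\sqrt{n\log n})$ by Ezra and Garbuz \cite{EG26}. The works closest to ours are those of Akrami and Reichert \cite{AR26} and of Hosseini and Pathak \cite{HP26}. The former combine complete \efx with $d=\lceil 3n/2\rceil$, and \efo with $d=4\lceil n/3\rceil$, for identical rankings. They also combine \efo with $d=\lceil 3n/2\rceil$ when the agents agree on the top $n$ goods. The latter combine \efo with a golden-ratio ordinal guarantee for additive goods.

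Several of our steps adapt known ideas. The fairness of (almost) equal budgets is from \cite{Budish11}, and related equilibria with lotteries appear in \cite{NTV25}. The split into head and tail in Lemma \ref{lem:packets} resembles the one in \cite{EG26}. Lemma \ref{lem:local} is a local variant of the swap rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ11}. Lemma \ref{lem:round} is in the spirit of the extension of Pippenger's theorem by Kahn and Kayll \cite{KK97}. Lemma \ref{lem:absorb} hands out minimal envied sets, as in \cite{CKMS21,AR25}.

\section{Preliminaries}
\label{sec:prelim}

An instance consists of a set $N$ of $n$ agents, a set $M$ of $m\ge1$ goods, and a nonnegative additive valuation $v_i$ for each $i\in N$. An \emph{allocation} is a tuple $\mathcal A=(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$. It is \emph{complete} if these sets cover $M$. Allocations may be partial unless we say otherwise.

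\subsection{Fairness Concepts}

\begin{definition}
Let $\alpha\in(0,1]$. An allocation $\mathcal A$ is
\begin{itemize}[label={--}]
\item \efo, if for all $i,j$ with $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$;
\item $\alpha$-\efx, if $v_i(A_i)\ge \alpha\, v_i(A_j\setminus\{g\})$ for all $i,j$ and all $g\in A_j$.
\end{itemize}
\end{definition}

We write \efx for $1$-\efx. This is the stronger variant of the notion, in which $g$ may have value zero.

\begin{definition}
The $1$-out-of-$d$ maximin share of agent $i$ is
\[\bmu_i(d,M)=\max_{(T_1,\dots,T_d)}\ \min_{j} v_i(T_j)\,,\]
where the maximum is over partitions of $M$ into $d$ possibly empty parts. A partition attaining it is a \emph{maximin partition}. An allocation is $1$-out-of-$d$ \mms if $v_i(A_i)\ge\bmu_i(d,M)$ for all $i$.
\end{definition}

The share is nonincreasing in $d$, so a smaller $d$ gives a stronger guarantee.

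\begin{example}\label{ex:gap}
Take $n\ge2$ identical agents, $2n-2$ goods of value $1$, and $2n-2$ goods of value $\frac1{2n-2}$. Give all small goods to agent $1$ and two large goods to everyone else. This allocation is complete and \efx. However, agent $1$ has value $1$, whereas $\bmu_1(2n-2,M)=1+\frac1{2n-2}$.
\end{example}

\subsection{Probabilistic Tools}

We use McDiarmid's inequality \cite{McD89}. Let $Y$ be a function of independent random variables, and suppose that changing the $j$th variable changes $Y$ by at most $c_j$. Then each of $\Pr[Y\ge \E Y+u]$ and $\Pr[Y\le \E Y-u]$ is at most $\exp(-2u^2/\sum_j c_j^2)$.

A \emph{fractional matching} of a graph or hypergraph is a nonnegative weighting of its edges that puts total weight at most $1$ on the edges through each vertex. We need the fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn96}]\label{thm:kahn}
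For every integer $h$ and every $\theta>0$ there is $\gamma_0(h,\theta)>0$ with the following property. Let $t$ be a fractional matching of a hypergraph whose edges are nonempty and have size at most $h$. Suppose that for any two distinct vertices, the edges containing both have total weight at most $\gamma_0(h,\theta)$. Then the hypergraph has at least $(1-\theta)\sum_f t_f$ pairwise disjoint edges.
\end{theorem}

\section{Ordinal Shares and Prices}
\label{sec:prices}

As a warm-up, we apply the deletion argument of \cite{ABM18} directly to ordinal shares. The resulting bound is known (cf.~\cite{SS19}).

\begin{proposition}\label{prop:warmup}
For $n\ge2$, every complete \efo allocation is $1$-out-of-$(2n-1)$ \mms. This is tight, even for complete \efx allocations.
\end{proposition}

\begin{proof}
Fix an agent $i$. Delete at most one good from each other bundle so that she no longer envies it. The goods that remain have value at most $n\,v_i(A_i)$. At least $n$ parts of her maximin partition into $2n-1$ parts are intact, so these goods have value at least $n\,\bmu_i(2n-1,M)$. Tightness is Example \ref{ex:gap}.
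\end{proof}

To do better we have to choose the allocation. From now on, fix $\eps\in(0,1]$ and let
\[d=\lceil(1+\eps)n\rceil\le 2n\,,\qquad \rho=\eps/16\,.\]
A set of goods is \emph{acceptable} to $i$ if her value for it is at least $\bmu_i(d,M)$. The thresholds hidden in the phrase ``$n$ is large'' never depend on $m$ or on the valuations.

The first lemma groups the goods into $O(n)$ \emph{packets}, the same for all agents, at the expense of a small fraction of each maximin partition. The value of a set of packets is the value of its union.

\begin{lemma}\label{lem:packets}
There is an integer $k=k(\eps)$ such that, for large $n$, the goods can be partitioned into a set $P$ of at most $kn$ possibly empty packets with the following property. Every agent has a list of at least $(1+\eps/2)n$ pairwise disjoint acceptable subsets of $P$, each consisting of at most $k$ packets.
\end{lemma}

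\begin{proof}
Let
\[\theta=\eps/32,\quad K=\lceil\theta^{-2}\rceil+2,\quad C=\lceil 2K^2/\theta\rceil,\quad G=Cd,\quad k=\lceil C/\theta\rceil .\]
Put each good independently and uniformly into one of $G\le kn$ packets. We show that a fixed agent $i$ has the required list with probability $1-e^{-\Omega(n)}$. A union bound then completes the proof.

By temporarily adding worthless goods, assume $m\ge Kd$. Call the $Kd$ most valuable goods of $i$ her \emph{head}, and the others her \emph{tail}. Let $w$ be the least value of a head good, and let $T$ be the total value of the tail.

A head good \emph{collides} if its packet contains another head good. The expected number of colliding goods is at most $(Kd)^2/G\le\theta d/2$, and moving one head good changes this number by at most $3$. By McDiarmid's inequality, with probability $1-e^{-\Omega(n)}$ at most $\theta d$ goods collide. Fix such a placement of the head. At least $G-Kd\ge(1-\theta)G$ packets contain no head good, and we call them \emph{free}.

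Let $X_a$ be the value of the tail goods in packet $a$, and put
\[\lambda=\frac{w+T/G}{\theta}\,,\qquad Y=\sum_{a\text{ free}}\min\{X_a,\lambda\}\,.\]
We claim that with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:Y}
Y\ge(1-3\theta)T-\theta dw\,.
\end{equation}
This is trivial if $T=0$. Otherwise $w>0$, and we have $\E X_a=T/G$ and $\E X_a^2\le wT/G+T^2/G^2=\theta\lambda T/G$. Since $\min\{X_a,\lambda\}\ge X_a-X_a^2/\lambda$, we get $\E Y\ge(1-\theta)^2T\ge(1-2\theta)T$. Moving a tail good $g$ changes $Y$ by at most $v_i(g)$, and the squares of these values sum to at most $wT$. Hence $Y<\E Y-\theta(T+dw)$ has probability at most
\[\exp\big(-2\theta^2(T+dw)^2/(wT)\big)\le\exp(-8\theta^2d)\,,\]
which proves the claim.

Assume \eqref{eq:Y} and take a maximin partition of $i$ into $d$ parts. Delete
\begin{enumerate}[label=(\alph*),itemsep=0ex]
\item the parts that contain a colliding good,
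\item the $\lceil4\theta d\rceil$ parts with the largest tail value, and
\item the $\lceil\theta d\rceil$ parts with the most head goods.
\end{enumerate}
Each of these groups is chosen among all $d$ parts, so they may overlap. For large $n$, at least $(1-7\theta)d$ parts survive. By (b), their tail goods have total value at most $(1-4\theta)T$.

We now replace these tail goods with \emph{fillers}. Each free packet $a$ is a filler with credit $\min\{X_a,\lambda\}$. The parts in (c) contain at least $(K-1)\theta d$ head goods that do not collide, and the packet of each such good is a filler with credit $w$. The credit of a filler is at most its value and at most $\lambda$. By \eqref{eq:Y}, the total credit is at least
\[(1-3\theta)T+(K-2)\theta dw\ \ge\ (1-4\theta)T+\theta T+dw/\theta\ \ge\ (1-4\theta)T+d\lambda\,,\]
where the last step uses $C\ge\theta^{-2}$.

Give each surviving part the packets of its head goods. Then add unused fillers until their credit reaches the tail value of that part. The excess is at most $\lambda$ per part, so the fillers do not run out. We obtain pairwise disjoint acceptable sets of packets. At most $G/k\le\theta d$ of them have more than $k$ packets. This leaves at least $(1-8\theta)d\ge(1-\eps/4)(1+\eps)n\ge(1+\eps/2)n$ sets.
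\end{proof}

Fix $k$ and $P$ as in the lemma. The \emph{footprint} $F(B)$ of a set $B\subseteq M$ is the set of packets that it meets. We call $B$ \emph{admissible} if $|F(B)|\le k$. Given prices $p_a\ge0$ for packets and $q_{ab}\ge0$ for unordered pairs of distinct packets, the \emph{cost} of $B$ is
\[c(B)=\frac{\rho|B|}{m}+\sum_{a\in F(B)}p_a+\sum_{\{a,b\}\subseteq F(B)}q_{ab}\,.\]
A set is \emph{cheap} if it is admissible and costs strictly less than $1$. Because of the first term,
\begin{equation}\label{eq:proper}
\text{every proper subset of an admissible set of cost at most $1$ is cheap.}
\end{equation}
This is why we will obtain \efx with respect to the original goods, and not only with respect to packets.

\begin{lemma}\label{lem:market}
For every $\gamma>0$ there are prices $p,q$ and, for each agent, a lottery over admissible sets, such that:
\begin{enumerate}[label=(\roman*),itemsep=0.3ex]
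\item every set in the support of the lottery of $i$ costs at most $1$, and $i$ values it at least as much as any cheap set;
\item the expected number of agents whose footprint contains a given packet is at most $1-\rho$, and the expected number whose footprint contains a given pair of packets is at most $\gamma$;
\item $(1-\rho)\sum_a p_a+\gamma\sum_{\{a,b\}}q_{ab}\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard each packet as a resource of capacity $1-\rho$ and each pair as a resource of capacity $\gamma$. The \emph{load} of a resource is the expectation in (ii). Restrict all prices to $[0,2]$.

Let $D_i(p,q)$ be the family of admissible sets with the two properties in (i). It is nonempty, because it contains a most valuable admissible set of cost at most $1$. Suppose that $B\in D_i$ along a convergent sequence of prices. In the limit, $B$ still costs at most $1$. Moreover, a set that is cheap in the limit is eventually cheap along the sequence. So $B\in D_i$ in the limit as well.

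Consider the correspondence on prices and lotteries that replaces the lottery of each $i$ by any lottery on $D_i(p,q)$, and replaces the prices by any maximizer of
\[\sum_{\text{resources}}\text{price}\cdot(\text{load}-\text{capacity})\]
at the current loads. It has a closed graph and nonempty convex values, so it has a fixed point by Kakutani's theorem. There (i) holds.

An overloaded resource would have price $2$. By (i) nobody would use it, a contradiction. This proves (ii). A resource with load below capacity has price $0$. Thus the left side of (iii) equals the sum of price times load, which is at most the total expected cost of the $n$ lotteries. By (i), this is at most $n$.
\end{proof}

We now weigh the lists of Lemma \ref{lem:packets} against the bound in (iii). We extract from each list a large product family of inexpensive acceptable sets. The product structure will let us avoid both expensive pairs and packets that are already taken. Put
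\[\delta=\frac{\rho}{k\,(k/\rho+2)^k}\,.\]

\begin{lemma}\label{lem:box}
Let $n$ be large and $\sum_a p_a\le n/(1-\rho)$. Every agent $i$ has pairwise disjoint sets $S_{i1},\dots,S_{ih}\subseteq P$, where $h=h(i)\le k$, each of size at least $\delta n$, with the following property. Every set formed by one packet from each $S_{ij}$ is acceptable to $i$ and has total $p$-price at most $1-2\rho$.
\end{lemma}

\begin{proof}
The list of $i$ has at least $(1+8\rho)n$ pairwise disjoint sets. The number of them with $p$-price above $1-3\rho$ is at most
\[\frac{n}{(1-\rho)(1-3\rho)}\le\frac{n}{1-4\rho}\le(1+6\rho)n\,.\]
So at least $2\rho n$ sets have $p$-price at most $1-3\rho$. Write each of these as a tuple $(a_1,\dots,a_h)$, and call the sequence $(\lfloor kp_{a_j}/\rho\rfloor)_{j\le h}$ its \emph{type}. There are at most $(k/\rho+2)^k$ types, so at least $2k\delta n$ tuples share a type. Consider only these tuples, and let $h$ be their length.

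Let $S_{ij}$ consist of the $\lceil\delta n\rceil$ packets that $i$ values most among the $j$th coordinates. Since $k\lceil\delta n\rceil<2k\delta n$, some tuple $(a_1,\dots,a_h)$ has $a_j\notin S_{ij}$ for all $j$. Each packet in $S_{ij}$ is worth at least as much to $i$ as $a_j$, and its price is at most $p_{a_j}+\rho/k$. Summing over $j$ proves the lemma.
\end{proof}

\section{EFX and EF1 Allocations}
\label{sec:allocations}

We next round the lotteries. Two packets are rarely demanded together, but an agent may demand one particular packet with high probability. So Theorem \ref{thm:kahn} does not apply directly. We handle such agent--packet pairs first, using a random matching with short-range dependence.

\begin{lemma}\label{lem:local}
For every $\sigma\in(0,1)$ there is $r=r(\sigma)$ with the following property. For every fractional matching $y$ of a bipartite graph there is a random matching $Z$ with
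\[y_e-\sigma\le\Pr[e\in Z]\le y_e\quad\text{for every edge }e\,.\]
Moreover, $Z$ is a function of independent random variables attached to the vertices, and the event $e\in Z$ depends only on the variables within distance $r$ of $e$.
\end{lemma}

\begin{proof}
Let $Q=\lceil2/\sigma\rceil$ and replace each edge $e$ by $\lfloor Qy_e\rfloor$ parallel copies. All degrees are at most $Q$, so by K\H{o}nig's edge-coloring theorem the copies split into matchings $W_1,\dots,W_Q$. Let $\beta=\sigma/(8Q)$, and choose $\ell$ with $(\ell+1)(1-\beta)^{\ell+1}\le\sigma/(4Q)$. Fix an order of the vertices.

Start from $Z_0=\emptyset$. In round $t=1,\dots,Q$, every vertex is independently marked with probability $\beta$, and independently tosses a coin that shows heads with probability $1/t$. The components of $Z_{t-1}\cup W_t$ are paths and cycles. Delete the edges with a marked endpoint, and then delete the components that still have more than $\ell$ edges. Each remaining component keeps its edges from $W_t$ if the coin of its first vertex shows heads, and its edges from $Z_{t-1}$ otherwise. The kept edges form a matching $Z_t$. Let $Z=Z_Q$.

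An edge removed by the second deletion lies in a run of $\ell+1$ consecutive edges without a marked vertex. Each edge lies in at most $\ell+1$ runs of that length. So, given the earlier rounds, an edge is deleted with probability at most $2\beta+(\ell+1)(1-\beta)^{\ell+1}\le\sigma/(2Q)$. Since $\frac1t\prod_{u=t+1}^Q(1-\frac1u)=\frac1Q$, each copy belongs to $Z$ with probability between $(1-\sigma/2)/Q$ and $1/Q$. Copies of the same edge exclude each other, and the bounds on $\Pr[e\in Z]$ follow. Finally, each round looks at distance at most $\ell+2$, so we can take $r=Q(\ell+2)$.
\end{proof}

The next lemma serves almost all agents and keeps a reserve of unused packets. It is important that the loss $\eta$ can be made arbitrarily small compared with the density $\rho$ of the reserve.

\begin{lemma}\label{lem:round}
For every $k$ and $\eta\in(0,1)$ there is $\gamma>0$ such that the following holds for large $n$. Let $|P|\le kn$. For $i\in N$ and $F\subseteq P$ with $|F|\le k$, let the weights $x(i,F)\ge0$ satisfy
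\[\sum_F x(i,F)=1,\qquad \sum_{i}\sum_{F\ni a}x(i,F)\le1-\rho,\qquad \sum_{i}\sum_{F\supseteq\{a,b\}}x(i,F)\le\gamma\]
for every agent, packet, and pair of distinct packets, respectively. Let $\mathcal S$ be a family of at most $kn$ subsets of $P$. Then there are a set $N_0$ of at least $(1-\eta)n$ agents, pairwise disjoint sets $F_i$ with $x(i,F_i)>0$ for $i\in N_0$, and a set $R\subseteq P$ disjoint from all $F_i$, such that
\[|R\cap S|\ge\rho|S|-\eta n\quad\text{for all }S\in\mathcal S\,.\]
\end{lemma}

\begin{proof}
Let $\theta=\eta/(2k+11)$ and $J=\lceil k/\theta\rceil$. Choose constants $1=\xi_0>\xi_1>\dots>\xi_J=\gamma>0$, with each $\xi_{j+1}$ small enough in terms of $k$, $\theta$ and $\xi_j$ to satisfy \eqref{eq:zeta} below.

Call a pair $f=(i,F)$ with $x(i,F)>0$ a \emph{request}, and write $x_f$ for its weight. Let $x_{ia}=\sum_{F\ni a}x(i,F)$. These numbers sum to at most $kn$. So for some $j<J$, those lying in $(\xi_{j+1},\xi_j]$ sum to at most $\theta n$. Write $\xi=\xi_j$ and $\zeta=\xi_{j+1}\ge\gamma$. Packet $a$ is \emph{heavy} for $i$ if $x_{ia}>\xi$, and \emph{light} for $i$ if $x_{ia}\le\zeta$.
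\medskip

\noindent\textit{Step 1: an auxiliary graph.}
Form a bipartite graph $\Gamma$ by joining each agent to her heavy packets. Attach one pendant edge $e_i$ to each agent $i$, and two pendant edges $e_a$ and $e'_a$ to each packet $a$. The degrees are at most $k/\xi+2$, and there are at most $\Lambda n$ edges, where $\Lambda=k/\xi+2k+1$.

Put $y_0=\theta/\Lambda$ and $\sigma=\theta y_0$, and take $r=r(\sigma)$ from Lemma \ref{lem:local}. Two edges, possibly equal, are \emph{close} if their distance in $\Gamma$ is at most $2r$. Every edge is close to at most $D$ edges, where $D$, like $\Lambda$ and $y_0$, depends only on $k$, $\theta$ and $\xi$. Our requirements on $\zeta$ are
\begin{equation}\label{eq:zeta}
\big((k/\xi)^2+\Lambda D\big)\zeta\le\theta,\qquad
\frac{kD\zeta}{y_0^{2(k+1)}}\le\Big(\frac{\theta}{\Lambda}\Big)^2,\qquad
\frac{\zeta}{y_0^{k+1}}\le\gamma_0(k+1,\theta)\,.
\end{equation}

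\noindent\textit{Step 2: discarding requests.}
Discard the requests $(i,F)$ in which some packet is neither heavy nor light for $i$. Their weight is at most $\theta n$. Also discard those with at least two packets heavy for $i$, whose weight is at most $(k/\xi)^2\zeta n$.

To each remaining request $f=(i,F)$ assign a set $E_f$ of at most $k+1$ edges of $\Gamma$. It contains $ia$ if $a\in F$ is heavy for $i$, and it contains $e_i$ if there is no such $a$. It also contains $e_b$ for every $b\in F$ that is light for $i$. Note that $E_f$ determines $f$. Let $y_{e'_a}=\rho$, and let $y_e=\sum_{f:\,e\in E_f}x_f$ for all other edges. By the first two hypotheses, $y$ is a fractional matching of $\Gamma$. Furthermore,
\begin{equation}\label{eq:codeg}
\sum_{f:\ e,e'\in E_f}x_f\le\zeta\qquad\text{for distinct edges }e,e'\,.
\end{equation}
Indeed, for two edges $e_a,e_b$ this follows from the third hypothesis. For an edge at agent $i$ and an edge $e_b$, the sum is nonzero only if $b$ is light for $i$, and then it is at most $x_{ib}$. No other pair of edges occurs in a set $E_f$.

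Keeping $y$ fixed, discard every $f$ for which $E_f$ contains an edge with $y_e<y_0$. This removes weight at most $\Lambda ny_0=\theta n$. Finally, discard every $f$ for which $E_f$ contains two distinct close edges. By \eqref{eq:codeg}, this removes weight at most $\Lambda D\zeta n$. By \eqref{eq:zeta}, the requests that are left have weight at least $(1-3\theta)n$. We consider only these from now on.
\medskip

\noindent\textit{Step 3: reweighting.}
Draw $Z$ by applying Lemma \ref{lem:local} to $y$, and let
\[t_f=x_f\prod_{e\in E_f}\frac{\mathbf 1[e\in Z]}{y_e}\,.\]
The factors of the product are independent and have means in $[1-\theta,1]$. Hence
\[\E\sum_f t_f\ge(1-\theta)^{k+1}(1-3\theta)n\ge\big(1-(k+4)\theta\big)n\,.\]
For an edge $e$, the sum of $t_f$ over all $f$ with $e\in E_f$ is at most
\[L_e=\sum_{f:\,e\in E_f}\frac{x_f}{y_e}\prod_{e'\in E_f\setminus\{e\}}\frac{\mathbf 1[e'\in Z]}{y_{e'}}\,,\]
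and $\E L_e\le1$. The summand of $f$ lies between $0$ and $x_f/y_0^{k+1}$. The summands of $f$ and $f'$ are independent unless some edge of $E_{f'}\setminus\{e\}$ is close to an edge of $E_f\setminus\{e\}$. For fixed $f$, such requests $f'$ have total weight at most $kD\zeta$, by \eqref{eq:codeg}. As $\sum_{f:\,e\in E_f}x_f\le1$, we obtain
\[\Var L_e\le kD\zeta/y_0^{2(k+1)}\le(\theta/\Lambda)^2,\qquad\text{and so}\qquad \E\max\{L_e-1,0\}\le\theta/\Lambda\,.\]

Go through the edges $e$ one at a time. Whenever the weights $t_f$ with $e\in E_f$ sum to more than $1$, decrease them until they sum to $1$. The expected total decrease is at most $\theta n$. The result $t'$ is a fractional matching of the hypergraph whose vertices are the elements of $Z$ and whose edges are the sets $E_f\subseteq Z$.

Every such $E_f$ contains an edge of $Z$ at an agent, so $\sum_f t'_f\le n$ always. Markov's inequality, applied to $n-\sum_f t'_f$, shows that with probability at least $1/2$,
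\begin{equation}\label{eq:size}
\sum_f t'_f\ge\big(1-(2k+10)\theta\big)n\,.
\end{equation}

\noindent\textit{Step 4: the reserve and the matching.}
Let $R=\{a: e'_a\in Z\}$. For $S\in\mathcal S$ we have $\E|R\cap S|\ge(\rho-\sigma)|S|\ge\rho|S|-k\theta n$. The number $|R\cap S|$ is a function of $O(n)$ independent variables, each of which affects at most $D$ edges. By McDiarmid's inequality and a union bound, with probability $1-o(1)$ every $S\in\mathcal S$ satisfies
\[|R\cap S|\ge\rho|S|-(k+1)\theta n\ge\rho|S|-\eta n\,.\]
Fix a $Z$ for which both this and \eqref{eq:size} hold.

By \eqref{eq:codeg}, the hyperedges containing two given vertices have $t'$-weight at most $\zeta/y_0^{k+1}$. By \eqref{eq:zeta} and Theorem \ref{thm:kahn}, there are at least $(1-(2k+11)\theta)n=(1-\eta)n$ requests whose sets $E_f\subseteq Z$ are pairwise disjoint. The agent and all the packets of a request $f$ are endpoints of edges in $E_f$, and $Z$ is a matching. So these requests have distinct agents, share no packet, and avoid $R$.
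\end{proof}

The agents outside $N_0$ cannot simply be served from the reserve, since they may strongly envy the agents in $N_0$. Resolving this envy may displace a large number of agents. The last lemma shows that the reserve nevertheless has to hold at most $n-|N_0|$ bundles at any one time.

\begin{lemma}\label{lem:absorb}
Let $N_0\subseteq N$ and $s=n-|N_0|$. Suppose that pairwise disjoint admissible sets $B_i$, $i\in N_0$, satisfy the following.
\begin{enumerate}[label=(\roman*),itemsep=0.3ex]
\item Each $B_i$ costs at most $1$, and $i$ values it at least as much as any cheap set.
\item For every $j\in N$ and every collection of at most $s$ cheap sets, there is a cheap set that is acceptable to $j$ and disjoint from these sets and from all $B_i$.
\end{enumerate}
Then there is an \efx allocation in which every agent of $N$ has an acceptable bundle.
\end{lemma}

\begin{proof}
By (i) and (ii), $B_i$ is acceptable to $i$. We run a process in which each agent is either \emph{unserved} or holds an acceptable bundle. Initially everyone is unserved. An unserved agent \emph{wants} a set if it is acceptable to her. A served agent wants a set if she strictly prefers it to her bundle.

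Each served agent either \emph{occupies} one of the sets $B_i$ and holds a subset of it, or is \emph{outside} and holds a cheap set disjoint from all $B_i$. Each $B_i$ has at most one occupant. An agent who receives a new bundle gives up her previous bundle and her previous place. As long as some agent is unserved, we perform a step as follows.
\smallskip

\noindent\textit{Case 1: some $B_i$ is unoccupied.} If a proper subset of $B_i$ is wanted by someone, give an inclusion-minimal such subset to an agent who wants it. Otherwise give all of $B_i$ to $i$, and call $i$ \emph{settled}. In both cases the recipient occupies $B_i$.
\smallskip

\noindent\textit{Case 2: every $B_i$ is occupied.} Then fewer than $s$ agents are outside. Take an unserved agent $j$. By (ii), she wants a cheap set $U$ that avoids all $B_i$ and all bundles held outside. Choose an inclusion-minimal subset of $U$ that someone wants, and give it to such an agent. She is now outside.
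\smallskip

The bundles remain pairwise disjoint. By \eqref{eq:proper}, every bundle that is handed out is cheap, except possibly in a step that settles an agent. It follows from (i) that an agent loses no value when she becomes settled, and that a settled agent never moves again. Therefore served agents stay served, their values never decrease, and the family of sets that an agent wants can only shrink.

Each step serves a new agent, strictly raises the value of an agent, or settles a new agent. So the process terminates, and then everyone is served. When a bundle was handed out, nobody wanted a proper subset of it. This is still true at the end, which means that the allocation is \efx.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is $n_0$ such that every additive instance with $n\ge n_0$ agents has an \efx allocation that is $1$-out-of-$\lceil(1+\eps)n\rceil$ \mms. This is asymptotically tight: for $n\ge2$, a $1$-out-of-$(n-1)$ \mms allocation need not exist.
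\end{theorem}

\begin{proof}
The constants $\rho$, $k$ and $\delta$ depend only on $\eps$. Let $\eta=\rho\delta/(2k+2)$, take $\gamma$ from Lemma \ref{lem:round}, and let $n$ be large in terms of all these constants.

Form packets by Lemma \ref{lem:packets}, and take prices and lotteries from Lemma \ref{lem:market}. By part (iii) of that lemma,
\[\sum_a p_a\le\frac{n}{1-\rho}\qquad\text{and}\qquad\sum_{\{a,b\}}q_{ab}\le\frac n\gamma\,.\]
Let $\mathcal S$ be the family of the at most $kn$ sets $S_{ij}$ given by Lemma \ref{lem:box}. Let $x(i,F)$ be the probability that the lottery of $i$ returns a set with footprint $F$. Lemma \ref{lem:round} yields $N_0$, the sets $F_i$, and the reserve $R$. For $i\in N_0$, choose a set $B_i$ with footprint $F_i$ from the support of her lottery. These sets are pairwise disjoint and satisfy condition (i) of Lemma \ref{lem:absorb}.

To verify condition (ii), fix any agent $i\in N$ and at most $s\le\eta n$ cheap sets. These sets meet at most $k\eta n$ packets. Remove those packets from $R\cap S_{ij}$, and call the result $S'_{j}$. Then
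\[|S'_j|\ge\rho\delta n-(k+1)\eta n=\rho\delta n/2\,.\]
Choose one packet from each $S'_j$, independently and uniformly. The sets $S'_j$ are pairwise disjoint, so any given pair of packets is chosen with probability at most $(\rho\delta n/2)^{-2}$. The expected total $q$-price of the chosen pairs is therefore at most
\[\frac n\gamma\cdot\frac{4}{(\rho\delta n)^2}<\rho\]
for large $n$. Fix a choice whose total $q$-price is below $\rho$, and let $U$ be the union of its packets. By Lemma \ref{lem:box}, $U$ is acceptable to $i$ and
\[c(U)<\rho+(1-2\rho)+\rho=1\,.\]
Thus $U$ is cheap. It avoids the given cheap sets by construction, and it avoids the bundles chosen for $N_0$ because its packets lie in $R$. So Lemma \ref{lem:absorb} applies and gives the desired allocation.

For tightness, take $n-1$ goods that every agent values at $1$. Each $1$-out-of-$(n-1)$ share equals $1$, and some agent receives nothing.
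\end{proof}

\paragraph{Implications for Complete Allocations.}
Share guarantees survive any procedure that lowers no agent's value. The update rules of Chaudhury et al.~\cite{CKMS21} form such a procedure. Started from any \efx allocation, they end with an \efx allocation in which nobody is worse off, fewer than $n$ goods are unallocated, and nobody envies the set of unallocated goods.

\begin{corollary}\label{cor:complete}
There is a function $d(n)=n+o(n)$ such that every additive instance with $n$ agents has
\begin{enumerate}[label=(\arabic*)]
\item an \efx and $1$-out-of-$d(n)$ \mms allocation that leaves fewer than $n$ goods unallocated;
\item a complete allocation that is \efo, $\frac12$-\efx, and $1$-out-of-$d(n)$ \mms.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the update rules to the allocation of Theorem \ref{thm:main}, letting $\eps$ tend to $0$ slowly enough as $n$ grows. For the finitely many $n$ that this does not cover, start the rules from the empty allocation and let $d(n)=2n$. The proof of Proposition \ref{prop:warmup}, with the unallocated goods as one more unenvied bundle, shows that this value suffices. This proves (1).

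For (2), continue with envy-cycle elimination \cite{LMMS04}: rotate bundles along envy cycles until some bundle is unenvied, add an unallocated good to it, and repeat. No agent's value decreases. Hence the \efx condition still holds towards every bundle that receives no good. Now let $g$ be the last good added to a final bundle $A_j$. For every $i$ we have $v_i(A_j\setminus\{g\})\le v_i(A_i)$, as the bundle was unenvied when $g$ was added. We also have $v_i(g)\le v_i(A_i)$, as $i$ did not envy the unallocated goods. These two inequalities give \efo and $\frac12$-\efx.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have determined the asymptotically best ordinal maximin guarantee that is compatible with complete \efo or with partial \efx. To first order it is the same as without any envy constraint, although an arbitrary complete \efx allocation can be worse by a factor of two in $d$.

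The result is existential and asymptotic. The proof uses a fixed point, and the threshold $n_0(\eps)$ that it gives is very large, so it does not improve the earlier bounds for small $n$. It remains open whether the $o(n)$ term can be brought down to the $O(\sqrt{n\log n})$ of \cite{EG26}, and whether such allocations can be found in polynomial time.

Finally, $(1-\eps)$-\mms allocations are now known to exist for large $n$ \cite{LLTWZ26} (see also \cite{FG26}), and one can ask whether they can be made \efo as well. Our argument does not answer this. It needs a linear number of spare bundles, and lowering the shares by a small factor need not create any.

\end{document}
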